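\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\risk}{\mathsf{R}}

\begin{document}

\title[Strong Admissibility by Reversing Excursions]{Proving Strong
Admissibility by Reversing the Excursions of Eaton's Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shea and Jones, extending work of Eaton, attached a weighted Markov chain to
an improper prior and showed that its local recurrence makes a whole class of
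posterior means almost admissible under quadratic loss. We give a short,
self-contained proof of their theorem that uses neither Blyth's method nor
Dirichlet forms. An estimator at least as good as the posterior mean defines
an explicit positive supermartingale along the chain, and reversing a path
replaces its value by the reciprocal. Averaging each excursion with its
reversal shows that a gain in risk is possible only if the chain can fail to
return. The same argument covers bounded perturbations of the prior, and
three regularity conditions of the original theorem are not needed. We
illustrate the construction with the multivariate normal mean.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose a statistician adopts an improper prior by default. Even if the
posterior is a probability distribution, its mean may be an estimator that can
be uniformly improved. One way to assess the prior is to ask for which
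estimation problems this cannot happen. Eaton \cite{Eaton92} showed that the
question can be approached through the recurrence of a Markov chain, much as
Brown \cite{Brown71} had approached the normal mean problem through the
recurrence of a diffusion. The idea was developed in
\cite{Eaton01,Eaton04,EHJ07,EHJL08,HR99}, and Shea and Jones \cite{SJ} gave a
version that treats bounded and unbounded estimands together. Our aim is a
simpler proof of their main theorem. This section fixes the notation and
describes the argument informally.

The model is a Markov kernel $P(dx|\theta)$ from a parameter space $\Theta$ to
a sample space $\X$, both Polish, and the prior $\nu$ is a $\sigma$-finite
measure on $\Theta$. All sets and functions are taken to be Borel measurable,
jointly so when there are several arguments. We assume that the marginal
$M(dx)=\int P(dx|\theta)\,\nu(d\theta)$ is $\sigma$-finite, and we fix a formal
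posterior, that is, a Markov kernel $Q$ with
\begin{equation}
\label{eq:bayes}
P(dx|\theta)\,\nu(d\theta)=Q(d\theta|x)\,M(dx).
\end{equation}
For an estimand $\varphi:\Theta\to\R^p$, the formal Bayes estimator and the
risk of an arbitrary estimator $\delta$ are
\[
\hat\varphi(x)=\int\varphi(\theta)\,Q(d\theta|x),
\qquad
\risk(\delta;\eta)=\int\|\varphi(\eta)-\delta(x)\|^2\,P(dx|\eta).
\]
We call $\hat\varphi$ \emph{almost-$\nu$ admissible} if every $\delta$ with
$\risk(\delta;\cdot)\le\risk(\hat\varphi;\cdot)$ on $\Theta$ has the same risk
as $\hat\varphi$ at $\nu$-almost every point. When this holds for each
$\varphi$ in a class $\varPhi$, the prior is \emph{strongly admissible with
respect to} $\varPhi$.

Eaton's chain moves from $\eta$ by drawing data $x$ from the model and then a
new parameter $\theta$ from the posterior. Its kernel is
$R(d\theta|\eta)=\int Q(d\theta|x)\,P(dx|\eta)$. Shea and Jones weight this
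move by a symmetric function $f:\Theta\times\Theta\to[0,\infty)$, obtaining
\begin{equation}
\label{eq:T}
T(d\theta|\eta)=\frac{f(\theta,\eta)}{\T(\eta)}\,R(d\theta|\eta),
\qquad
\T(\eta)=\int f(\theta,\eta)\,R(d\theta|\eta).
\end{equation}
Let $\varPhi_f$ consist of those $\varphi$ for which there is a constant
$0<M_\varphi<\infty$ with
\begin{equation}
\label{eq:class}
\|\varphi(\theta)-\varphi(\eta)\|^2\le M_\varphi f(\theta,\eta)
\qquad\text{for all }\theta,\eta\in\Theta .
\end{equation}
Their theorem says that, under some regularity conditions, local recurrence of
$T$ makes $\nu$ strongly admissible with respect to $\varPhi_f$. They extend
the conclusion to every \emph{bounded perturbation}
$\nu_u(d\theta)=u(\theta)\,\nu(d\theta)$, where $1/c<u<c$ for some constant
$c>1$.

\begin{example}
\label{ex:normal}
This example is from \cite{SJ}. Take $X\sim N_p(\theta,I_p)$, Lebesgue measure
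as the prior, and $f(\theta,\eta)=\|\theta-\eta\|^2+d$ with $d>0$. Then
$R(\cdot|\eta)$ is $N_p(\eta,2I_p)$, so $\T\equiv2p+d$ and $T$ is a symmetric
random walk whose steps have a density and finite variance. The walk is
recurrent for $p\le2$. In those dimensions the theorem applies to all bounded
and all Lipschitz estimands. Section~\ref{sec:normal} treats $p\ge3$.
\end{example}

The proof in \cite{SJ} follows the route of \cite{Eaton92,Eaton01}, which is
the only one we know of in the literature. It rests on three separate results.
Blyth's method \cite{Blyth51} reduces admissibility to approximation by proper
priors. An inequality of Eaton bounds the resulting differences of Bayes risks
by a Dirichlet form. Finally, a variational characterization of recurrence
supplies functions for which that form is small.

The proof given here uses none of the three. Given a competitor $\delta$ whose
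risk is nowhere larger than that of $\hat\varphi$, assign to each move
$\eta\to x\to\theta$ the weight
\[
L=\sqrt{1+J^2}-J,
\qquad\text{where}\qquad
J=\frac{\langle\delta(x)-\hat\varphi(x),\,\varphi(\eta)-\varphi(\theta)\rangle}
{M_\varphi f(\theta,\eta)} .
\]
The risk comparison forces $L$ to have mean at most one, and less than one
wherever $\delta$ is strictly better. On the other hand, reversing the move
turns $L$ into $1/L$. An excursion from a set back to itself is as likely as
its reversal, so the product $Z$ of the weights along it has the same law as
$1/Z$. If return is certain, then $\E Z=\frac12\E(Z+1/Z)\ge1$, which leaves no
room for a strict improvement.

Several ingredients have precedents. Arguing directly from the risk inequality
of a competitor goes back at least to Karlin \cite{Karlin58}. A chain that
records the data together with the parameter appears in \cite{EHJ07}. The
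function $J$ may be viewed as a flow, and our escape estimate is a relative of
the flow criterion for transience of T.~Lyons \cite{Lyons83}. Martingales were
combined with time reversal by Lyons and Zheng \cite{LZ88} and by Peyre
\cite{Peyre08}, and path weights that are inverted by reversal are familiar
from fluctuation theorems \cite{LS99}. No result from these papers is used.
The admissibility criterion is due to Eaton and to Shea and Jones. What we
believe to be new is its proof by means of the weight $L$.

Section~\ref{sec:recurrence} recalls local recurrence and states the escape
estimate. The admissibility theorems are in Section~\ref{sec:main}, and
Section~\ref{sec:normal} continues Example~\ref{ex:normal}. The two appendices
contain the complete proofs.

\section{Recurrence of symmetric Markov chains}
\label{sec:recurrence}

It is convenient to let each step of a chain carry a label, which in the
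application will be the data $x$. Let $\W$ be a Polish space and let
$K(dx,dv|w)$ be a Markov kernel from $\W$ to $\X\times\W$. It generates a
sequence
\[
W_0,\;X_1,\;W_1,\;X_2,\;W_2,\;\ldots
\]
in which $(X_{n+1},W_{n+1})$ has law $K(\cdot|W_n)$ given the past. Write
$\Pr_w$ and $\E_w$ for probability and expectation when $W_0=w$. If the labels
are ignored, $(W_n)$ is an ordinary Markov chain with kernel
$K(\X\times\cdot\,|w)$. For $D\subseteq\W$ let
\[
\tau_D=\inf\{n\ge1:W_n\in D\},\qquad \inf\emptyset=\infty,
\]
and let $\xi$ be a $\sigma$-finite measure on $\W$. The following is the
notion of recurrence used in \cite{Eaton92,SJ}. It does not presuppose
irreducibility.

\begin{definition}
The chain $(W_n)$ is \emph{locally $\xi$-recurrent} if, whenever
$0<\xi(D)<\infty$, we have $\Pr_w(\tau_D<\infty)=1$ for $\xi$-almost every
$w\in D$.
\end{definition}

We say that $K$ is \emph{$\xi$-symmetric} if the measure
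$\xi(dw)\,K(dx,dv|w)$ is invariant under $(w,x,v)\mapsto(v,x,w)$. A real
function $J$ on $\W\times\X\times\W$ is \emph{antisymmetric} if
$J(v,x,w)=-J(w,x,v)$. We need just one fact about symmetric chains, proved in
Appendix~\ref{app:escape}.

\begin{proposition}
\label{prop:escape}
Let $K$ be $\xi$-symmetric and let $J$ be antisymmetric. Suppose that for
every $w$ the function $J(w,\cdot,\cdot)$ is square integrable under
$K(\cdot|w)$ and
\begin{equation}
\label{eq:b}
b(w):=\int\Big(J(w,x,v)-\tfrac12J(w,x,v)^2\Big)\,K(dx,dv|w)\ge0 .
\end{equation}
Then for every $D$ with $\xi(D)<\infty$,
\[
\int_D b(w)\,\xi(dw)\le\int_D{\Pr}_w(\tau_D=\infty)\,\xi(dw).
\]
\end{proposition}

\section{Strong admissibility via excursions}
\label{sec:main}

Eaton proved that local $\nu$-recurrence of $R$ gives almost admissibility for
all bounded estimands \cite{Eaton92}. For a single unbounded $\varphi$ he
obtained the same conclusion, under integrability conditions, from the kernel
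\eqref{eq:T} with $f(\theta,\eta)=\|\varphi(\theta)-\varphi(\eta)\|^2$
\cite{Eaton01}. Shea and Jones allow a general weight, subject to the
following assumption.

\begin{assumption}
\label{ass:T}
The function $f\ge0$ satisfies $f(\theta,\eta)=f(\eta,\theta)$ and
$0<\T(\eta)<\infty$ for all $\theta,\eta\in\Theta$.
\end{assumption}

Their main result \cite[Theorem~3.3]{SJ} imposes three more conditions:
\begin{enumerate}
\item[(i)] $\risk(\hat\varphi;\cdot)$ is $\nu$-integrable over each member of
a sequence of sets of finite positive $\nu$-measure increasing to $\Theta$;
\item[(ii)] the same is true of $\T$;
\item[(iii)] $\T\ge\epsilon$ holds $\nu$-almost everywhere, for some
$\epsilon>0$.
\end{enumerate}

\subsection{The main theorem}

The next statement is theirs with (i)--(iii) omitted. It is proved in
Appendix~\ref{app:main}.

\begin{theorem}
\label{thm:main}
Under Assumption~\ref{ass:T}, local $\nu$-recurrence of the chain with kernel
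$T$ implies that $\nu$ is strongly admissible with respect to $\varPhi_f$.
\end{theorem}

Multiplying $J$ by a symmetric factor gives the extension
\cite[Theorem~3.4]{SJ}, again without (i)--(iii).

\begin{theorem}
\label{thm:family}
Under the hypotheses of Theorem~\ref{thm:main}, each bounded perturbation
$\nu_u$ of $\nu$ is also strongly admissible with respect to $\varPhi_f$.
\end{theorem}

The choices $f\equiv1$ and
$f(\theta,\eta)=\|\varphi(\theta)-\varphi(\eta)\|^2$ in
Theorem~\ref{thm:main} give the two theorems of Eaton quoted above.

\subsection{Risk improvement and escape}

Theorem~\ref{thm:main} comes from an inequality that holds whether or not the
chain is recurrent. Let Assumption~\ref{ass:T} hold, let
$\varphi\in\varPhi_f$, and suppose
$\risk(\delta;\cdot)\le\risk(\hat\varphi;\cdot)$ on $\Theta$. We show that both
risks are finite and that, for every $C$ with $\int_C\T\,d\nu<\infty$,
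\begin{equation}
\label{eq:gain}
\int_C\big[\risk(\hat\varphi;\eta)-\risk(\delta;\eta)\big]\,\nu(d\eta)
\le 2M_\varphi\int_C{\Pr}_\eta(\tau_C=\infty)\,\T(\eta)\,\nu(d\eta).
\end{equation}
Here $\Pr_\eta$ refers to the chain with kernel $T$. The integral on the right
is the capacity of $C$. The Dirichlet form approach reaches this quantity by
solving a minimization problem. In our argument it appears directly, as the
mass of the paths that never return.

\section{The multivariate normal mean}
\label{sec:normal}

To see what the construction looks like, take $p\ge3$ and
$\varphi(\theta)=\theta$ in Example~\ref{ex:normal}, so that $M_\varphi=1$ and
$\hat\varphi(x)=x$. The James--Stein estimator
$\delta(x)=(1-(p-2)/\|x\|^2)\,x$ lowers the risk at $\eta$ by
$(p-2)^2\int\|x\|^{-2}P(dx|\eta)$ \cite{JS61}. By Jensen's inequality this is
at least $(p-2)^2/(p+\|\eta\|^2)$. The associated antisymmetric function is
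\[
J(\eta,x,\theta)=\frac{(p-2)\,\langle x,\theta-\eta\rangle}
{\|x\|^2\,(\|\theta-\eta\|^2+d)},
\]
which is positive for steps that point outward, in the direction of $x$. For
every $C$ of finite Lebesgue measure, \eqref{eq:gain} gives
\[
\int_C{\Pr}_\eta(\tau_C=\infty)\,d\eta
\ge\frac{(p-2)^2}{2(2p+d)}\int_C\frac{d\eta}{p+\|\eta\|^2}.
\]
Thus the gain from shrinking toward the origin becomes an explicit lower bound
on the probability that the walk escapes.

\appendix

\section{Proof of Proposition~\ref{prop:escape}}
\label{app:escape}

\subsection{Path reversal}

Let $\Pr_\xi=\int\Pr_w\,\xi(dw)$, a $\sigma$-finite measure. We use the
standard fact that
\begin{equation}
\label{eq:reversal}
(W_0,X_1,W_1,\ldots,X_n,W_n)
\quad\text{and}\quad
(W_n,X_n,W_{n-1},\ldots,X_1,W_0)
\end{equation}
have the same law under $\Pr_\xi$. To verify it, write $I_B$ for the indicator
of $B$ and put $K_Bg(w)=\int I_B(x)g(v)\,K(dx,dv|w)$. Symmetry gives
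$\int g_1K_Bg_2\,d\xi=\int g_2K_Bg_1\,d\xi$ for $g_1,g_2\ge0$. Applying this
$n$ times,
\[
\int I_{D_0}K_{B_1}\big(I_{D_1}\cdots K_{B_n}I_{D_n}\big)\,d\xi
=\int I_{D_n}K_{B_n}\big(I_{D_{n-1}}\cdots K_{B_1}I_{D_0}\big)\,d\xi .
\]
So the two laws agree on all rectangles
$D_0\times B_1\times\cdots\times B_n\times D_n$. Since $\xi$ is
$\sigma$-finite, they are equal.

\subsection{The excursion weight}

Set $L=\sqrt{1+J^2}-J>0$. Antisymmetry of $J$ and the inequality
$\sqrt{1+t}\le1+t/2$ give
\begin{equation}
\label{eq:L}
L(w,x,v)\,L(v,x,w)=1,
\qquad
\int L(w,x,v)\,K(dx,dv|w)\le1-b(w)\le1 .
\end{equation}
Let $Z_n=\prod_{i=1}^nL(W_{i-1},X_i,W_i)$ and $\tau=\tau_D$.

By the second part of \eqref{eq:L}, $(Z_n)$ is a positive supermartingale
under each $\Pr_w$. As $\tau\ge1$, optional stopping at the bounded time
$\tau\wedge n$ gives
$\E_w[Z_\tau;\tau\le n]\le\E_wZ_{\tau\wedge n}\le\E_wZ_1$ for $n\ge1$. Letting
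$n\to\infty$,
\begin{equation}
\label{eq:upper}
\E_w[Z_\tau;\tau<\infty]\le1-b(w).
\end{equation}

The event
\[
A_n=\{W_0\in D,\ \tau=n\}
=\{W_0\in D,\ W_1,\ldots,W_{n-1}\notin D,\ W_n\in D\}
\]
is unchanged by the reversal \eqref{eq:reversal}, while $Z_n$ becomes $1/Z_n$
by the first part of \eqref{eq:L}. Hence
\[
\int_{A_n}Z_n\,d{\Pr}_\xi
=\int_{A_n}\frac{Z_n+1/Z_n}{2}\,d{\Pr}_\xi\ge{\Pr}_\xi(A_n).
\]
Sum over $n\ge1$ and use \eqref{eq:upper} to get
\[
\int_D{\Pr}_w(\tau<\infty)\,\xi(dw)
\le\int_D\E_w[Z_\tau;\tau<\infty]\,\xi(dw)
\le\int_D\big(1-b(w)\big)\,\xi(dw).
\]
Subtracting both ends from the finite number $\xi(D)$ proves the proposition.
\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:family}}
\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Define
\[
K(dx,d\theta|\eta)=\frac{f(\theta,\eta)}{\T(\eta)}\,Q(d\theta|x)\,P(dx|\eta),
\qquad
\mu(d\eta)=\T(\eta)\,\nu(d\eta).
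\]
Ignoring the label $x$ in $K$ gives the kernel $T$. The measure $\mu$ is
$\sigma$-finite because $\T$ is finite. The kernel $K$ is $\mu$-symmetric
because, by \eqref{eq:bayes},
\[
\mu(d\eta)\,K(dx,d\theta|\eta)=f(\theta,\eta)\,Q(d\theta|x)\,Q(d\eta|x)\,M(dx).
\]

Fix $\varphi\in\varPhi_f$ and write $m=M_\varphi$. For every $\eta$,
\eqref{eq:class} gives
\begin{equation}
\label{eq:finite}
\iint\|\varphi(\eta)-\varphi(\theta)\|^2\,Q(d\theta|x)\,P(dx|\eta)
\le m\,\T(\eta)<\infty .
\end{equation}
So the set of $x$ where the posterior mean fails to exist is null under every
$P(\cdot|\eta)$, and we put $\hat\varphi=0$ there. By \eqref{eq:finite} and
Jensen's inequality, $\risk(\hat\varphi;\eta)<\infty$.

Now suppose $\risk(\delta;\cdot)\le\risk(\hat\varphi;\cdot)$ on $\Theta$. Both
risks are finite, so $h=\delta-\hat\varphi$ is square integrable under every
$P(\cdot|\eta)$. Define the antisymmetric function
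\begin{equation}
\label{eq:J}
J(\eta,x,\theta)=
\frac{\langle h(x),\varphi(\eta)-\varphi(\theta)\rangle}{m\,f(\theta,\eta)},
\end{equation}
with $J=0$ where $f=0$. By \eqref{eq:class} and the Cauchy--Schwarz
inequality, at every point we have
\begin{equation}
\label{eq:CS}
mfJ=\langle h(x),\varphi(\eta)-\varphi(\theta)\rangle,
\qquad
mfJ^2\le\|h(x)\|^2 .
\end{equation}
In particular $J(\eta,\cdot,\cdot)$ is square integrable under
$K(\cdot|\eta)$. For the function $b$ of \eqref{eq:b}, we use \eqref{eq:CS}
and integrate first over $\theta$ to obtain
\begin{align*}
2m\,\T(\eta)\,b(\eta)
&=\iint\big(2mfJ-mfJ^2\big)\,Q(d\theta|x)\,P(dx|\eta)\\
&\ge\int\Big(2\langle h(x),\varphi(\eta)-\hat\varphi(x)\rangle
-\|h(x)\|^2\Big)\,P(dx|\eta)\\
&=\risk(\hat\varphi;\eta)-\risk(\delta;\eta)\;\ge\;0 .
\end{align*}
Proposition~\ref{prop:escape} therefore applies with $\xi=\mu$, and it yields
\eqref{eq:gain}.

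If the chain is locally $\nu$-recurrent, the right side of \eqref{eq:gain} is
zero whenever $\nu(C)$ and $\mu(C)$ are both finite. The integrand on the left
is nonnegative, and countably many such sets cover $\Theta$. Hence
$\risk(\delta;\cdot)=\risk(\hat\varphi;\cdot)$ holds $\nu$-almost everywhere.
\qed

\subsection{Proof of Theorem~\ref{thm:family}}

Keep $K$, $\mu$, $\varphi$ and $m$ as above, and let $1/c<u<c$. By
\eqref{eq:bayes}, the posterior under $\nu_u$ is
\[
Q_u(d\theta|x)=\frac{u(\theta)}{\hat u(x)}\,Q(d\theta|x),
\qquad
\hat u(x)=\int u(\theta)\,Q(d\theta|x).
\]
Since $Q_u\le c^2Q$, \eqref{eq:finite} shows as before that the corresponding
posterior mean $\hat\varphi_u$ has finite risk. Suppose
$\risk(\delta;\cdot)\le\risk(\hat\varphi_u;\cdot)$ on $\Theta$, and define $J$
by \eqref{eq:J} with $h=\delta-\hat\varphi_u$. The factor
\[
a(\eta,x,\theta)=\frac{u(\eta)\,u(\theta)}{c^3\,\hat u(x)}
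\]
is symmetric in $\eta$ and $\theta$ and lies in $(0,1)$. So $aJ$ is
antisymmetric and square integrable under each $K(\cdot|\eta)$. Let $b_u$ be
given by \eqref{eq:b} with $aJ$ in place of $J$. Using $a^2\le a$,
\eqref{eq:CS} and $a\,Q(d\theta|x)=c^{-3}u(\eta)\,Q_u(d\theta|x)$, we get
\begin{align*}
2m\,\T(\eta)\,b_u(\eta)
&\ge\iint a\,\big(2mfJ-mfJ^2\big)\,Q(d\theta|x)\,P(dx|\eta)\\
&\ge c^{-3}u(\eta)\big[\risk(\hat\varphi_u;\eta)-\risk(\delta;\eta)\big]
\;\ge\;0 .
\end{align*}
As before, Proposition~\ref{prop:escape} and local recurrence force $b_u=0$
$\nu$-almost everywhere. The two risks therefore agree $\nu$-almost
everywhere, and hence $\nu_u$-almost everywhere. \qed

\end{document}
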